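\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\F}{\mathrm F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\bom}{\boldsymbol\omega}
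\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\sG}{\mathsf G}
\newcommand{\Sine}{\mathrm{Sine}_1}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Bulk universality for noncentral sample covariance matrices]{Bulk Universality for Noncentral Sample Covariance Matrices with Arbitrary Mean and Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W=Y^\top Y$ with $Y=A+\Sg^{1/2}X\in\R^{M\times N}$, where $X$ has independent centered entries of variance $N^{-1}$. The mean $A$, the covariance $\Sg\geq0$ and the two dimensions are arbitrary. Let $m$ and $g$ be the two traces that solve the matrix Dyson equation, let $\omega=z+g$, and take $z$ one level spacing above the real axis. We prove that the eigenvalues near $\Re z$ converge to the GOE bulk process, and that the singular vectors satisfy quantum unique ergodicity, whenever the Thouless number $\Ga=N\Im m\Im\omega$ diverges, however slowly, and $|\omega'|\leq\Ga^{1-\delta}$ for some $\delta>0$. The last inequality always holds with $\delta=0$. If $A$, $\Sg$ and $M/N$ are bounded, then $\Tr\Sg^2\to\infty$ already forces GOE statistics at all bulk energies outside a set of vanishing measure. In particular, noise confined to $r$ rows of a deterministic matrix produces GOE statistics at typical bulk energies if and only if $r\to\infty$. The main ingredient is an optimal local law in which $\Ga$ takes the place of the dimension, and which needs neither flatness nor stability of the Dyson equation.
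\end{abstract}

\keywords{Noncentral sample covariance matrices, matrix Dyson equation, bulk universality, loop equations}
\subjclass[2020]{Primary 60B20; Secondary 15B52}
\maketitle
\tableofcontents

\section{Introduction}

In multivariate statistics one often observes a deterministic signal through correlated noise, and many procedures see the data only through the spectrum of their Gram matrix; see \cite{BS}. The Wigner--Dyson--Mehta conjecture predicts that, in the bulk and on the scale of single eigenvalues, this spectrum forgets the signal, the correlations and the law of the noise. It should look like the spectrum of the Gaussian orthogonal ensemble (GOE). Two basic questions are for which signals and covariances this is true, and how little noise is enough.

We study these questions for
\begin{equation}\label{eq:model}
Y=A+\Sg^{1/2}X,\qquad W=Y^\top Y,
\end{equation}
where $A\in\R^{M\times N}$ and $\Sg\geq0$ are deterministic and $X$ has independent centered entries of variance $N^{-1}$. Hu, Hu and Bai \cite{HHB} recently proved local laws near regular right edges of this model, and the Tracy--Widom law for its largest eigenvalue. They assume that $M\sim N$ and that $A$, $\Sg$ and $\Sg^{-1}$ are bounded. We treat the interior of the spectrum, and we drop all of these assumptions.

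\parhead{Main difficulty}
As explained in \cite{HHB}, the matrix Dyson equation (MDE) of \eqref{eq:model} is not flat, so the general theory of \cite{AEK} does not apply. Three more obstacles appear when $A$ and $\Sg$ are arbitrary. First, there are no a priori bounds on the solution of the MDE or on the inverse of its stability operator. Second, if $\Sg$ is singular, no Gaussian matrix with i.i.d.\ entries can be split off from $Y$, and the eigenvalues cannot be made to follow a Dyson Brownian motion. Third, the dimension is no longer the large parameter. The noise may act in only $\log\log N$ directions, and then no union bound over matrix entries and no loss of $N^\eps$ can be afforded.

\parhead{Main contributions}
We identify the correct large parameter. It is the \emph{Thouless number} $\Ga$ of Definition~\ref{def:bulk}, which is computed from the MDE and counts the unperturbed levels mixed by the noise. Theorem~\ref{thm:main} proves bulk universality at fixed energy, together with quantum unique ergodicity (QUE), under the condition $\Ga\to\infty$ and one bound on a derivative. This bound improves the Schwarz--Pick inequality by a small power, and its role is to exclude edges and cusps. Nothing else is assumed about $A$, $\Sg$, $M$ and $N$.

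The derivative bound is automatic at typical energies. This leads to Theorem~\ref{thm:typical}: for bounded $A$, $\Sg$ and $M/N$, GOE statistics hold at most bulk energies as soon as $\Tr\Sg^2$ or $N\la_{\min}(\Sg)$ diverges. No regularity of the spectrum of $A$ and no relation between $A$ and $\Sg$ is required. For noise of rank $r$ the condition is $r\to\infty$, and it is also necessary; see Corollary~\ref{cor:rank}. In the setting of \cite{HHB} we obtain universality wherever the density exceeds $N^{-1/4+\eps}$, and up to distance $N^{-2/3+\eps}$ from a regular right edge; see Corollary~\ref{cor:prop}. To our knowledge, bulk universality was not known for \eqref{eq:model} even in that setting. We do not study the statistics at edges or cusps.

\parhead{Related works}
For $A=0$ and $\Sg=I$, bulk universality was established in \cite{BP,ESYY,TV,PY}. Anisotropic local laws for $A=0$ and general $\Sg$ are due to Knowles and Yin \cite{KY}. Bulk universality is also known for correlated matrices under flatness \cite{AEK}, for Dyson Brownian motion started from regular data \cite{LSY}, and for sums of Haar conjugated matrices \cite{CL}. The amount of noise needed for the sine kernel was examined in \cite{CNV} for GUE perturbations. The idea that level statistics are governed by the ratio of a resonance width to the level spacing goes back to Edwards and Thouless \cite{ET}.

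We identify the limit through the theorem of Bourgade and Huang \cite{BH} that the loop equations characterize the sine process. The closest earlier work in method is that of Guionnet, Huang and Wang \cite{GHW}. They prove bulk universality for a fixed polynomial in Wigner matrices, whose MDE is also not flat, by deriving the loop equations from a weak form of QUE. Section~\ref{sec:gauss} follows this scheme. Their energy is fixed, their stability operator is uniformly invertible, and their large parameter is $N$.

The use of two resolvents to prove QUE comes from \cite{CES}, and its dynamical form from \cite{CEH}. Local laws were proved along characteristics in \cite{HL,SW}, and for a block linearization of sample covariance matrices in \cite{MM}. Our contribution to that method is the weighted Lyapunov function \eqref{eq:Lambda}. It removes all dependence on the dimension and handles non-Gaussian entries in the same step.

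\parhead{Strategy of proof}
After a rescaling, the linearization of $Y$ becomes an arbitrary real symmetric matrix plus bipartite noise of variance $\Ga^{-1}$. The proof then has three steps.

The first step is the local law, Theorem~\ref{thm:ll}. We switch on the noise while following a characteristic of the MDE. By the Ward identity, the error grows at most at the rate that the optimal bound allows. No stability estimate is needed.

The second step concerns matrices with a small Gaussian component. The Schwarz--Pick bound, the Harnack inequality and the local law show that the non-Gaussian part has a nearly constant Stieltjes transform on the scale of the Gaussian part. For such initial data we prove QUE and then the loop equations.

The third step removes the Gaussian component by a Lindeberg exchange. The Lyapunov function of the first step serves as a cutoff, and it gives deterministic bounds on all derivatives.

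\parhead{Organization}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:det} contains the deterministic analysis and deduces the other results from Theorem~\ref{thm:main}. The three steps occupy Sections~\ref{sec:ll}, \ref{sec:gauss} and \ref{sec:univ}. Appendix~\ref{app} proves the derivative estimates behind the local law.

\parhead{Notation and conventions}
All objects depend on the index of a sequence, which we suppress. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on parameters that have been declared fixed, but never on $M$, $N$, $A$ or $\Sg$. We write $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, all unnormalized. A Nevanlinna function is a holomorphic function on $\C^+$ with nonnegative imaginary part, extended to $\C^-$ by reflection. If $f$ is holomorphic on $\C^+$ and takes values in a closed half-plane with $0$ on its boundary, then the Schwarz--Pick lemma gives
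\begin{equation}\label{eq:harnack}
|f(z)|\leq\Big(2+\frac{|z-\tilde z|^2}{\Im z\Im\tilde z}\Big)|f(\tilde z)|.
\end{equation}
The same holds for positive harmonic functions, and we call both statements the Harnack inequality. Finally, $\Sine$ is the GOE bulk point process of intensity $1/\pi$, and $\Rightarrow$ is convergence in law for the vague topology.

\section{Main results}\label{sec:main}

\subsection{Model and assumptions}
Let $M,N\geq1$, $A\in\R^{M\times N}$ and $0\leq\Sg\in\R^{M\times M}$ be arbitrary, and define $W$ by \eqref{eq:model}. Let $\la_1,\dots,\la_N$ be its eigenvalues, with real orthonormal eigenvectors $\mathbf v_1,\dots,\mathbf v_N$. The following is our only standing assumption.

\begin{assumption}[Random entries]\label{ass}
The entries of $X$ are real and independent, with mean zero and variance $N^{-1}$. There are fixed constants $C_p$ such that $\E|\sqrt NX_{i\mu}|^p\leq C_p$ for all $p\in\mathbb N$.
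\end{assumption}

\subsection{Deterministic approximation and regular bulk points}
For $z\in\C^+$, the MDE of \eqref{eq:model} reads
\begin{equation}\label{eq:mde}
\Pi=\begin{pmatrix}-I_M-m\Sg&A\\A^\top&-(z+g)I_N\end{pmatrix}^{-1},\qquad m=\frac1N\Tr\Pi_{22},\qquad g=\frac1N\Tr\Sg\Pi_{11}.
\end{equation}
It has exactly one solution of the form
\begin{equation}\label{eq:rep}
\Pi_{11}(z)=z\int\frac{V_1(\dd\la)}{\la-z},\qquad \Pi_{22}(z)=\int\frac{V_2(\dd\la)}{\la-z},
\end{equation}
where $V_1,V_2$ are positive semidefinite matrix-valued measures on $[0,\infty)$ of total mass $I$. This follows from the existence and uniqueness theorem of \cite{HRS} and from \cite[Proposition~2.1]{AEK}, by the substitution in \cite[Section~3.2]{HHB}. That argument needs neither uniform bounds nor the invertibility of $\Sg$. The measures are supported in $[0,C_*]$, where $C_*$ depends only on upper bounds for $\|A\|$, $\|\Sg\|$ and $M/N$. By compactness and uniqueness, $\Pi$ depends continuously on $\Sg$.

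Thus $m$ is the Stieltjes transform of the probability measure $\bnu=N^{-1}\Tr V_2$, and $g$ is a Nevanlinna function. We write
\[
\omega(z):=z+g(z).
\]

\begin{definition}[Regular bulk point]\label{def:bulk}
The Thouless number at $z=E+\ii\eta$ is
\[
\Ga:=N\,\Im m(z)\,\Im\omega(z).
\]
A sequence of points $z\in\C^+$ is a regular bulk point if, for some fixed $\delta>0$,
\begin{equation}\label{eq:hyp}
N\eta\Im m(z)\sim1,\qquad \Ga\to\infty,\qquad |\omega'(z)|\leq\Ga^{1-\delta}.
\end{equation}
\end{definition}

\begin{remark}
The first condition only says that $\eta$ is comparable to the level spacing at $E$. The function $N\eta\Im m(E+\ii\eta)$ increases in $\eta$ from $N\bnu(\{E\})$ to $N$. We denote by $\eta(E)$ the value at which it equals $1$, if there is one. At $\eta=\eta(E)$ we have $\Ga=\Im\omega/\eta$, so $|\omega'|\leq\Ga$ by the Schwarz--Pick lemma. The last condition in \eqref{eq:hyp} therefore always holds with $\delta=0$. This value of $\delta$ cannot be allowed, since at a regular edge of \cite{HHB} one has $\Ga\sim N^{1/3}$.
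\end{remark}

\begin{remark}
Suppose that $A^\top\Sg=0$, so that $W=A^\top A+X^\top\Sg X$. If $\sigma_k$ are the eigenvalues of $\Sg$, then \eqref{eq:mde} gives
\[
\Ga=N\eta\Im m+\sum_k\frac{(\sigma_k\Im m)^2}{|1+\sigma_km|^2}.
\]
Each term of the sum is at most $1$. So $\Ga$ counts the directions in which the noise is effective.
\end{remark}

\subsection{Bulk universality}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let $z=E+\ii\eta$ be a regular bulk point, and set $x_j:=N\Im m(z)\,(\la_j-E)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_j\delta_{x_j}\Rightarrow\Sine$.
\item For fixed $K>0$ and deterministic real symmetric $Q\in\R^{N\times N}$ with $\|Q\|\leq1$,
\[
\max_{j:\,|x_j|\leq K}\Big|\mathbf v_j^\top Q\mathbf v_j-\frac{\Tr Q\Im\Pi_{22}(z)}{\Tr\Im\Pi_{22}(z)}\Big|\longrightarrow0\qquad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

For fixed $c>0$ we define the bulk as
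\[
\mathcal B_c:=\{E\in\R:\ \eta(E)\text{ exists and }\Im m(E+\ii\eta(E))\geq c\}.
\]
These are the energies at which the density of $\bnu$, measured on the scale of one spacing, is at least $c/\pi$.

\begin{theorem}\label{thm:typical}
Under Assumption~\ref{ass}, suppose that $\|A\|$, $\|\Sg\|$ and $M/N$ are bounded above, and that
\[
\Tr\Sg^2+N\la_{\min}(\Sg)\to\infty.
\]
Fix $c>0$. There are sets $\mathcal N\subset\R$ of Lebesgue measure $o(1)$ such that $E+\ii\eta(E)$ is a regular bulk point for every sequence $E\in\mathcal B_c\setminus\mathcal N$. In particular, $\sum_j\delta_{(\la_j-E)/\eta(E)}\Rightarrow\Sine$.
\end{theorem}

\begin{corollary}\label{cor:rank}
Under Assumption~\ref{ass}, let $\|A\|$ and $M/N$ be bounded above, and let $\Sg$ be an orthogonal projection of rank $r$. If $r\to\infty$, the conclusion of Theorem~\ref{thm:typical} holds. If $r$ is bounded, there are no deterministic $E$ and $\eta$ for which $\sum_j\delta_{(\la_j-E)/\eta}\Rightarrow\Sine$.
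\end{corollary}

\begin{corollary}\label{cor:prop}
Under Assumption~\ref{ass}, suppose that $M\sim N\to\infty$ and that $\|A\|$, $\|\Sg\|$ and $\|\Sg^{-1}\|$ are bounded. Let $\rho$ be the density of $\bnu$, fix $\eps>0$, and let $E\in[\eps,\eps^{-1}]$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\rho(E)\geq N^{-1/4+\eps}$.
\item $N^{-2/3+\eps}\leq E_*-E\leq\eps_*$, where $E_*$ is a regular right edge in the sense of \cite[Definition~2.4]{HHB} and $\eps_*$ is the constant in \cite[Theorem~4.1]{HHB}.
\end{enumerate}
Then $\sum_j\delta_{\pi N\rho(E)(\la_j-E)}\Rightarrow\Sine$.
\end{corollary}

\section{Deterministic properties of the matrix Dyson equation}\label{sec:det}

We first rewrite the model so that $\Ga$ plays the role of the dimension. We then show that at a regular bulk point the solution of the MDE is almost constant over many level spacings. Subsection~\ref{sub:cons} derives Theorem~\ref{thm:typical} and the two corollaries from Theorem~\ref{thm:main}.

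\subsection{The normalized linearization}
Let $P_1$ and $P_2$ be the projections of $\C^{M+N}$ onto the first $M$ and the last $N$ coordinates, and let $J=P_1-P_2$. For $a\in\{1,2\}$ put $a'=3-a$. For $\bxi\in\C^2$ put
\[
[\bxi]:=\xi_1P_1+\xi_2P_2,\qquad \check\bxi:=(\xi_2,\xi_1).
\]
Given $\Ga>0$, we write $\avg B:=\Ga^{-1}\Tr B$. Sums over $k,l$ run over $k\leq M<l$. The noise is
\begin{equation}\label{eq:noise}
\cX:=\Ga^{-1/2}\sum_{k,l}x_{kl}V^{kl},\qquad V^{kl}:=\mathbf e_k\mathbf e_l^\top+\mathbf e_l\mathbf e_k^\top,
\end{equation}
where the $x_{kl}$ are independent and centered, with variance one and bounded moments. We have
\begin{equation}\label{eq:ST}
\Ga^{-1}\sum_{k,l}V^{kl}BV^{kl}=\cS[B]+\Ga^{-1}\cT[B],
\end{equation}
where $\cS[B]:=\avg{P_2B}P_1+\avg{P_1B}P_2$ and $\cT[B]:=\frac12(B^\top-JB^\top J)$.

For a real symmetric matrix $D$ and $\bom\in(\C^+)^2$, let
\[
R_D(\bom):=(D-[\bom])^{-1},\qquad m_a(\bom):=\avg{P_aR_D(\bom)},\qquad Z(\bom):=\bom-\check\bfm(\bom).
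\]
The MDE for $(D+\cX-[\bze])^{-1}$ is the equation $Z(\bom)=\bze$. Every matrix $R=R_D(\bom)$ is symmetric and satisfies the Ward identity
\begin{equation}\label{eq:ward}
\Im R=R\,[\Im\bom]\,R^*=R^*[\Im\bom]\,R.
\end{equation}

Now assume $\Sg>0$. Fix $z=E+\ii\eta$, let $\Ga$ be its Thouless number, and put $U=(\Im m(z))^{-1/2}P_1+(\Im\omega(z))^{-1/2}P_2$. Define
\begin{equation}\label{eq:D}
D:=U\begin{pmatrix}-\Sg^{-1}&\Sg^{-1/2}A\\A^\top\Sg^{-1/2}&-EI_N\end{pmatrix}U,\qquad \cX:=U\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}U.
\end{equation}
Then $\cX$ has the form \eqref{eq:noise}. For $Q=P_2QP_2$, the Schur complement formula gives
\begin{equation}\label{eq:schur}
\big\langle Q\big(D+\cX-\Ga^{-1}wP_2\big)^{-1}\big\rangle=\sum_j\frac{\mathbf v_j^\top Q\mathbf v_j}{x_j-w},
\end{equation}
with $x_j$ as in Theorem~\ref{thm:main}. Moreover, \eqref{eq:mde} at any $\tilde z\in\C^+$ says that
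\begin{equation}\label{eq:dict}
Z\Big(\frac{m(\tilde z)}{\Im m(z)},\frac{\omega(\tilde z)-E}{\Im\omega(z)}\Big)=\Big(0,\frac{\tilde z-E}{\Im\omega(z)}\Big).
\end{equation}
For $\tilde z=z$ we write this as $Z(\bom_\circ)=(0,\ii\eta_\circ)$, and we set $R_\circ=R_D(\bom_\circ)$ and $r_a=\Re\avg{P_aR_\circ}$. Both coordinates of $\bom_\circ$ have imaginary part $1$, and the lower right block of $R_\circ$ is $\Im\omega(z)\,\Pi_{22}(z)$. At a regular bulk point,
\begin{equation}\label{eq:base}
\eta_\circ\sim\Ga^{-1},\qquad \avg{P_aR_\circ}=r_a+\ii+O(\Ga^{-1}).
\end{equation}

\subsection{Two-dimensional stability}
The reduction of the stability operator to a $2\times2$ matrix is taken from \cite{HHB}. The next lemma shows that a single entry of its inverse controls the others, for every $D$.

\begin{lemma}\label{lem:stab}
Let $\mathcal U$ be the set of $\bom\in(\C^+)^2$ with $\Im Z_1\geq0$ and $\Im Z_2>0$. On $\mathcal U$ the map $Z$ is injective and has an invertible Jacobian, and $Z(\mathcal U)\supset(\C^+)^2$. The inverse map $\bom(\bze)$ and the function $\varpi:=\partial_{\zeta_2}\omega_2$ satisfy
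\begin{equation}\label{eq:stab}
\Re\varpi>\frac12,\qquad |\partial_{\zeta_b}\omega_a|\leq|\varpi|\,\frac{\Im\omega_a}{\Im\omega_b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bom,\tilde\bom\in\mathcal U$ have resolvents $R,\tilde R$. Then $Z(\bom)-Z(\tilde\bom)=(1-\cJ)(\bom-\tilde\bom)$, where
\[
\cJ_{ab}=\avg{P_{a'}RP_b\tilde R},\qquad |\cJ_{ab}|\leq\cK_{ab}:=\Ga^{-1}\|P_{a'}RP_b\|_\F\|P_{a'}\tilde RP_b\|_\F.
\]
By \eqref{eq:ward}, $\Ga^{-1}\sum_b\|P_{a'}RP_b\|_\F^2\Im\omega_b=\Im\omega_a-\Im Z_a$. Put $y_a=(\Im\omega_a\Im\tilde\omega_a)^{1/2}$. The Cauchy--Schwarz inequality gives $(\cK y)_1\leq y_1$ and $(\cK y)_2<y_2$. Also $\cK_{12}>0$, because $\Im m_2>0$. Hence $\cK^2y<y$ in both coordinates, and $\cJ$ has spectral radius less than one. This proves injectivity and, with $\tilde\bom=\bom$, invertibility of the Jacobian $1-\cJ$. For $\bze\in(\C^+)^2$, the map $\bom\mapsto\bze+\check\bfm(\bom)$ is bounded on the set $\{\Im\omega_a\geq\Im\zeta_a\}$ and preserves it. By Brouwer's theorem it has a fixed point.

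For $\tilde\bom=\bom$ we have $\cJ_{11}=\cJ_{22}$. Thus both diagonal entries of $(1-\cJ)^{-1}$ equal $\varpi=\frac12\Tr(1-\cJ)^{-1}$. Its real part exceeds $\frac12$ because the eigenvalues of $\cJ$ lie in the open unit disc. The off-diagonal entries are $\varpi\cJ_{aa'}/(1-\cJ_{aa})$, and
\[
|\cJ_{aa'}|\Im\omega_{a'}\leq(1-\cK_{aa})\Im\omega_a\leq|1-\cJ_{aa}|\Im\omega_a.\qedhere
\]
\end{proof}

For the matrix $D$ in \eqref{eq:D}, the set $Z(\mathcal U)$ also contains $\{0\}\times\C^+$, and there $\varpi=\omega'(\tilde z)$ by \eqref{eq:dict}. In particular,
\begin{equation}\label{eq:repos}
\Re\omega'\geq\tfrac12\quad\text{on }\C^+.
\end{equation}
By continuity this holds for singular $\Sg$ as well.

\begin{proposition}\label{prop:const}
Let $\Sg>0$, let $z$ be a regular bulk point with $\delta<1/2$, and let $D$ be given by \eqref{eq:D}. If $\Im\zeta_a\geq\eta_\circ$ and $|\zeta_a|\leq\Ga^{-1+\delta/10}$ for $a=1,2$, then
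\[
|\bom(\bze)-\bom_\circ|+\Ga^{-1}\|R_D(\bom(\bze))-R_\circ\|_1\lesssim\Ga^{-\delta/2}.
\]
\end{proposition}

\begin{proof}
We first move along $\bze=(\ii x,\ii\eta_\circ)$, $0\leq x\leq\eta_\circ$, for as long as $\Im\omega_a\in[\frac12,2]$. Apply the Harnack inequality in $\zeta_2$ to $\varpi$ and to $\Im\omega_a$. Together with \eqref{eq:stab}, it gives $|\partial_{\zeta_1}\omega_2|\lesssim|\varpi(\ii x,\ii\eta_\circ)|$ on the disc $|\zeta_2-\ii\eta_\circ|\leq\eta_\circ/2$. By Cauchy's estimate, on the path we have
\[
|\partial_{\zeta_1}\varpi|=|\partial_{\zeta_2}\partial_{\zeta_1}\omega_2|\lesssim|\varpi|/\eta_\circ .
\]
Gr\"onwall's inequality and \eqref{eq:hyp} yield $|\varpi|\lesssim\Ga^{1-\delta}$. Then $|\bom-\bom_\circ|\lesssim\Ga^{-\delta}$ by \eqref{eq:stab}, so we reach $x=\eta_\circ$.

Next we follow the segment from $(\ii\eta_\circ,\ii\eta_\circ)$ to $\bze$. Put $K=\Ga^{\delta/10}$. By \eqref{eq:harnack} in each variable, $|\varpi|\lesssim K^4\Ga^{1-\delta}$ on this segment, and its length is $O(K/\Ga)$. Thus \eqref{eq:stab} gives $|\bom-\bom_\circ|\lesssim K^5\Ga^{-\delta}=\Ga^{-\delta/2}$. Finally, $R_D(\bom)-R_\circ=R_D(\bom)[\bom-\bom_\circ]R_\circ$. Both resolvents have Frobenius norm $O(\Ga^{1/2})$, by \eqref{eq:ward} and $\Im m_{a'}\leq\Im\omega_a$.
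\end{proof}

\subsection{Verification of the bulk condition}\label{sub:cons}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $S=\Tr\Sg^2+N\la_{\min}(\Sg)$ and $K=S^{1/10}$. Then $S\lesssim N$. For $E\in\mathcal B_c$ we have $\eta(E)\leq1/(cN)$, and so $\mathcal B_c$ lies in a fixed bounded interval $I$.

Write $f^*(E)=\sup_{0<\eta\leq1}|f(E+\ii\eta)|$. If $f$ is as in \eqref{eq:harnack}, then Kolmogorov's inequality and the maximal theorem in the Hardy space $H^{1/2}$ \cite[Chapters~II and III]{Gar} give
\begin{equation}\label{eq:kolm}
\int_If^*(E)^{1/2}\,\dd E\lesssim|f(\ii)|^{1/2}.
\end{equation}
By \eqref{eq:repos} this applies to $\omega'$, and $|\omega'(\ii)|\leq1+\Im g(\ii)\lesssim1$. Let $\mathbf u_k$ be real orthonormal eigenvectors of $\Sg$, with eigenvalues $\sigma_k$, and put $f_k=1/(\mathbf u_k^\top\Pi_{11}\mathbf u_k)$. By \eqref{eq:rep} we have $\Im f_k\leq0$ and $|f_k(\ii)|\leq1+C_*^2$, so \eqref{eq:kolm} applies to $f_k$ too. Let $p_k=\sigma_k^2/\Tr\Sg^2$, and let $\mathcal N$ be the set of $E\in I$ for which
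\[
(\omega')^*(E)>K^2,\qquad\text{or}\qquad\sum_kp_kf_k^*(E)^{1/2}>K,\qquad\text{or}\qquad|E|<K^{-1}.
\]
Its measure is $O(K^{-1})$.

Let $E\in\mathcal B_c\setminus\mathcal N$ and $z=E+\ii\eta(E)$. Taking imaginary parts in \eqref{eq:mde} gives $\Im\Pi_{11}\geq\Im m\,\Pi_{11}\Sg\Pi_{11}^*$. Hence, by Jensen's inequality,
\[
\Ga\geq(\Im m)^2\Tr(\Sg\Pi_{11}\Sg\Pi_{11}^*)\geq c^2\sum_k\sigma_k^2|f_k(z)|^{-2}\geq c^2K^{-4}\Tr\Sg^2 .
\]
The traces of the two diagonal blocks of $\Pi^{-1}\Pi=I$ give $Nzm=\Tr\Pi_{11}+M-N$. Therefore
\[
\Im g\geq\la_{\min}(\Sg)\Im(zm)=\la_{\min}(\Sg)\int\frac{\eta\la\,\bnu(\dd\la)}{|\la-z|^2}.
\]
The region $|\la-E|\geq|E|/2$ contributes at most $4\eta K^2=o(1)$ to $\Im m\geq c$. It follows that $E>0$ and that the last integral is at least $cE/4$. Thus $\Ga\gtrsim K^{-1}N\la_{\min}(\Sg)$. Altogether $\Ga\gtrsim K^{-4}S=K^6$ and $|\omega'(z)|\leq K^2$, so \eqref{eq:hyp} holds with $\delta=1/2$.
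\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The first assertion holds since $\Tr\Sg^2=r$. For the second, write $W=A^\top(I-\Sg)A+Y^\top\Sg Y$. The first term is deterministic and the second has rank at most $r$. By interlacing, the number of eigenvalues in any interval is within $r$ of a deterministic integer. The number variance of a limiting process is therefore bounded. That of $\Sine$ grows logarithmically with the length of the interval \cite{Meh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prop}]
Take $\eta=1/(\pi N\rho(E))$. By \cite[Lemmas~3.7 and 3.13]{HHB} we have $\Im\omega\sim\Im m\lesssim1$ and $|m'|+|g'|\lesssim(\Im m)^{-2}$. In case (a) this gives $|(\Im m(z))^3-(\pi\rho(E))^3|\lesssim\eta=o(\rho(E)^3)$. Hence $\Ga\sim N\rho(E)^2$ and $|\omega'|/\Ga\lesssim N^{-4\eps}$.

In case (b) let $\kappa=E_*-E$. By \cite[Theorem~4.1]{HHB} and the formula for $(m',g')$ in the proof of \cite[Lemma~3.13]{HHB}, we have $\rho(E)\sim\kappa^{1/2}$ and $|m'|+|g'|\lesssim\kappa^{-1/2}$. Hence $\Im m(z)-\pi\rho(E)=O(\eta\kappa^{-1/2})=o(\rho(E))$. Also $\Ga\sim N\kappa$ and $|\omega'|/\Ga\lesssim N^{-3\eps/2}$.

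In both cases $\Ga\lesssim N$, so $z$ is a regular bulk point, and $\Im m(z)/(\pi\rho(E))\to1$.
\end{proof}

\section{A dimension-free local law}\label{sec:ll}

In this section $D$ is any real symmetric matrix, $\cX$ is given by \eqref{eq:noise}, and $\Ga$ is large. Stochastic domination refers to $\Ga$. That is, $\xi\prec a$ means that $\PP(|\xi|>\Ga^\eps a)\lesssim\Ga^{-C}$ for all fixed $\eps,C>0$. We fix $\bom\in(\C^+)^2$, write $R=R_D(\bom)$, $\bfm=\bfm(\bom)$ and $\rho_a=\Im m_a$, and assume
\begin{equation}\label{eq:norm}
\Im\omega_a,\ \rho_a\in[\tfrac14,4],\qquad a=1,2.
\end{equation}

\begin{theorem}\label{thm:ll}
Assume \eqref{eq:norm} and fix $\eps_0>0$. Let $\tau\in[0,1]$ and $\bze=\bom-\tau\check\bfm$, and suppose that $\min_a\Im\zeta_a\geq\Ga^{-1+\eps_0}$. Then, for deterministic $Q$ with $\|Q\|\leq1$,
\[
\big\langle Q\big((D+\sqrt\tau\,\cX-[\bze])^{-1}-R\big)\big\rangle\prec\frac1{\Ga\min_a\Im\zeta_a}.
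\]
\end{theorem}

The proof uses a Lyapunov function of the time $\tau$ and of a real symmetric matrix $\mathcal Y$. Set
\[
G:=(D+\mathcal Y-[\bom-\tau\check\bfm])^{-1},\qquad u:=\min_a\frac{\Im\omega_a}{\rho_{a'}}-\tau .
\]
Then $u\sim\min_a\Im\zeta_a$ when $u>0$. Introduce the weights
\[
d_i:=\Im R_{ii}\in(0,4],\qquad \theta_{ij}:=(d_id_j)^{1/4},\qquad\text{so that}\qquad\sum_{i,j}\theta_{ij}^4\lesssim\Ga^2 .
\]
Fix $\eps\in(0,\frac14]$ and an even integer $p\geq2/\eps$. Define
\[
f_0:=\Ga^{1-2\eps}u\,\avg{Q(G-R)},\qquad f_a:=\frac{\Ga^{1-\eps}u}{\rho_a}\avg{P_a(G-R)},\qquad f_{ij}:=\frac{(G-R)_{ij}}{\theta_{ij}},
\]
where $a=1,2$ and $i,j$ run over all $M+N$ indices, and let
\begin{equation}\label{eq:Lambda}
\La:=\sum_{a=0}^2|f_a|^p+\sum_i|f_{ii}|^p+\sum_{i,j}|f_{ij}|^{2p}.
\end{equation}
We write $\partial_{kl}$ for the derivative in $\mathcal Y$ in the direction $V^{kl}$, and
\[
\nabla_{kl}:=\Ga^{-1/2}\partial_{kl},\qquad \cL:=\partial_\tau+\frac12\sum_{k,l}\nabla_{kl}^2 .
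\]
The following deterministic lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:der}
Suppose that $u\geq\Ga^{-1+3\eps}$ and $\La\leq1$. Put $\cE:=\Ga^{-\eps/2}(\La+\Ga^{-\eps p/2})$. Then for every fixed $n\geq1$,
\begin{gather}
|G_{ij}|\lesssim\theta_{ij},\qquad\|G\mathbf e_i\|^2\lesssim d_i^{1/2}/u,\qquad|\partial_{kl}^n\La|\lesssim\theta_{kl}^n,\label{eq:der1}\\
\max_{k,l}|\nabla_{kl}^n\La|\lesssim\cE,\qquad\sum_{k,l}|\nabla_{kl}^n\La|^2\lesssim\cE^2/u.\label{eq:der2}
\end{gather}
Moreover,
\begin{equation}\label{eq:der3}
\sum_{k,l}|\nabla_{kl}^n\La|\lesssim\cE/u\quad(n\geq3),\qquad \cL\La\leq C\cE/u.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:lyap}
If $\tau\in[0,1]$ and $u\geq\Ga^{-1+3\eps}$, then $\PP\big(\La(\tau,\sqrt\tau\,\cX)\geq\frac12\big)\lesssim\Ga^{-\eps p/2}$.
\end{proposition}

\begin{proof}
Let $\psi$ be smooth and nondecreasing, with $\psi(x)=x$ on $[0,\frac12]$ and $\psi$ constant on $[1,\infty)$. Put $F=\psi(\La)$. All derivatives of $F$ vanish unless $\La\leq1$, and in that case $\La\leq2F$. By \eqref{eq:der1}, the bound $|\partial_{kl}^nF|\lesssim\theta_{kl}^n$ holds for every $\mathcal Y$. Evaluating at $\mathcal Y=\sqrt\tau\,\cX$, we have
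\[
\frac{\dd}{\dd\tau}\E F=\E\,\partial_\tau F+\frac1{2\sqrt\tau}\sum_{k,l}\E\,x_{kl}\nabla_{kl}F .
\]
The cumulant expansion \cite[Proposition~3.1]{LP} to a fixed order $\ell\geq3$ gives
\[
\frac{\dd}{\dd\tau}\E F\leq\E\,\cL F+C\sum_{n=3}^\ell\E\sum_{k,l}|\nabla_{kl}^nF|+C\Ga^{-(\ell+1)/2}\sum_{k,l}\theta_{kl}^{\ell+1}.
\]
The last term is $O(\Ga^{2-(\ell+1)/2})$, which is $O(\Ga^{-\eps p})$ for large $\ell$. Since $\psi'\geq0$, Lemma~\ref{lem:der} gives $\cL F\leq C\cE/u$ on $\{\La\leq1\}$. By the chain rule, $\nabla^n_{kl}F$ is bounded by products of derivatives of $\La$. For $n\geq3$ we sum a product with one factor by \eqref{eq:der3}, and a product with several factors by \eqref{eq:der2} and the Cauchy--Schwarz inequality. Hence
\[
\frac{\dd}{\dd\tau}\E F\leq\frac{C\Ga^{-\eps/2}}u\big(\E F+\Ga^{-\eps p/2}\big)+C\Ga^{-\eps p}.
\]
At time zero $G=R$, so $F=0$. Since $u$ decreases at unit speed, $\int\dd\tau/u\lesssim\log\Ga$. Gr\"onwall's inequality gives $\E F\lesssim\Ga^{-\eps p/2}$.
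\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ll}]
If $\La\leq1$ then $|f_0|\leq1$. In Proposition~\ref{prop:lyap} we may take $\eps$ arbitrarily small, and then $p$ arbitrarily large.
\end{proof}

\section{Gaussian noise and the loop equations}\label{sec:gauss}

In this section the variables $x_{kl}$ in \eqref{eq:noise} are standard Gaussian, $\Ga$ is large, and $c\in(0,\frac13]$ is fixed. We are given a real symmetric matrix $D_0$ and $\br\in\R^2$ such that
\begin{equation}\label{eq:flat}
|\avg{P_aR_{D_0}(\bxi)}-r_a-\ii|\leq\Ga^{-c}\qquad\text{for }a=1,2\text{ and }\max_b|\xi_b-\ii|\leq\tfrac34 .
\end{equation}
All estimates are uniform in such data. For $w\in\C\setminus\R$ we put
\[
R:=(D_0-\ii)^{-1},\quad H:=D_0+[\check\br]+\cX,\quad G(w):=\Big(H-\frac w{2\Ga}\Big)^{-1},\quad s(w):=\frac{\avg{G(w)}-r_1-r_2}2 .
\]
Thus $s$ is a Nevanlinna function. Its representing measure is the counting measure of the eigenvalues of $2\Ga H$.

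For a random Nevanlinna function $s$ and $w,w_1,\dots,w_n\in\C\setminus\R$, $n\geq0$, define
\begin{equation}\label{eq:loop}
\mathfrak L(s):=\E\Big[\big(1+s(w)^2+s'(w)\big)\prod_{j}s(w_j)\Big]+2\sum_{j}\E\Big[\partial_{w_j}\frac{s(w)-s(w_j)}{w-w_j}\prod_{i\neq j}s(w_i)\Big].
\end{equation}
We use the case $\beta=1$ of \cite[Theorem~1.5]{BH}.

\begin{theorem}[Bourgade--Huang]\label{thm:BH}
Let $s$ be a random Nevanlinna function whose values have finite moments of all orders, and whose representing measure is a locally finite sum of unit point masses. If $\mathfrak L(s)=0$ for all $n,w,w_1,\dots,w_n$, then this measure has the law of $\Sine$.
\end{theorem}

The goal of this section is the following.

\begin{proposition}\label{prop:gauss}
Assume \eqref{eq:flat}.
\begin{enumerate}[label=(\roman*)]
\item For real symmetric $Q$ with $\|Q\|\leq1$ and fixed $\bw\in(\C^+)^2$,
\[
\avg{Q(H-\Ga^{-1}[\bw])^{-1}}-\avg{Q\Re R}-\avg{Q\Im R}\,s(w_1+w_2)\longrightarrow0\quad\text{in probability}.
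\]
\item For fixed $n,w,w_1,\dots,w_n$ we have $\mathfrak L(s)\to0$. Every moment of $s(w)$ stays bounded.
\end{enumerate}
\end{proposition}

We write $\xi\preceq a$ if $\|\xi\|_{L^q}\lesssim\Ga^\eps a$ for all fixed $q<\infty$ and $\eps>0$. We call $\xi$ \emph{negligible} if $\|\xi\|_{L^q}\lesssim\Ga^{-c/2+\eps}$ for all fixed $q<2$ and $\eps>0$. The product of a negligible variable and a variable that is $\preceq1$ is negligible.

\subsection{Quantum unique ergodicity}
For $\tau\in[0,1]$ let $G_\tau(\bxi):=(D_0+\tau[\check\br]+\sqrt\tau\,\cX-[\bxi])^{-1}$.

\begin{lemma}\label{lem:gll}
Fix $\eps_0>0$. Let $v\in[\Ga^{-1+\eps_0},\frac1{10}]$ and $u=1-\tau+v$, and suppose that $\max_a|\xi_a-\ii u|\leq u/2$. For $\|Q\|\leq1$,
\[
\avg{P_aG_\tau(\bxi)}-r_a-\ii\preceq\frac1{\Ga u}+\Ga^{-c},\qquad\avg{Q(G_\tau(\bxi)-R)}\preceq\frac1{\Ga u}+\Ga^{-c}+u .
\]
\end{lemma}

\begin{proof}
Let $\bfm$ be the vector of traces of $R_{D_0}$. By \eqref{eq:flat} and Brouwer's theorem, the equation $\bom=\bxi+\tau(\check\bfm(\bom)-\check\br)$ has a solution with $|\omega_a-\ii|\leq u/2+v+\Ga^{-c}<\frac34$. Apply Theorem~\ref{thm:ll} to $D_0+\tau[\check\br]$ with the parameter $\bom+\tau\check\br$. It gives $\avg{Q(G_\tau(\bxi)-R_{D_0}(\bom))}\prec1/(\Ga u)$. The resolvent identity and \eqref{eq:ward} give $\|R_{D_0}(\bom)-R\|_1\lesssim\Ga(u+\Ga^{-c})$. Both claims follow with $\prec$ in place of $\preceq$.

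It remains to bound all moments by a power of $\Ga$. Write $G=G_\tau(\bxi)$. Since $\|G\|\leq\Ga$, the function $\|G\|_\F$ of the Gaussian vector $(x_{kl})$ is $\Ga^2$-Lipschitz. Its median is $O(\Ga)$ by \eqref{eq:ward} and the bound just proved. By Gaussian concentration, its $L^q$ norms are $O(\Ga^2)$. The gradient of $\avg{QG}$ has length at most $\|G\|_\F$, so by the Gaussian $L^q$ Poincar\'e inequality $\avg{QG}$ is within $O(\Ga^2)$ of its median in $L^q$.
\end{proof}

From now on $v:=\Ga^{c-1}$ and $\sG:=(H-\ii v)^{-1}$. Note that $v\leq\Ga^{-c}$.

\begin{lemma}\label{lem:two}
If $Q$ is real symmetric, $\|Q\|\lesssim1$ and $\avg{Q\Im R}=0$, then $v^2\|\sG Q\sG\|_\F$ is negligible.
\end{lemma}

\begin{proof}
Let $u=1-\tau+v$ and $G=G_\tau(\ii u,\ii u)$. This matrix is normal, and $\Im G=uGG^*$. Therefore
\[
\Phi:=\Tr(\Im G\,Q\Im G\,Q)=u^2\|GQG\|_\F^2=u^2\|GQG^*\|_\F^2 .
\]
Gaussian integration by parts gives $\frac{\dd}{\dd\tau}\E\Phi=\E\cL\Phi$. By \eqref{eq:ST},
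\[
\cL G=G\mathcal DG,\qquad \mathcal D:=\cS[G]-[\check\br]-\ii+\Ga^{-1}\cT[G].
\]
Since $1/(\Ga u)\leq\Ga^{-c}$, Lemma~\ref{lem:gll} gives $\|\mathcal D\|\preceq\Ga^{-c}$. The terms of $\cL\Phi$ in which $\cL$ acts on a single resolvent are bounded by
\[
Cu\|\mathcal D\|\,\|GQG\|_\F\|GQG^*\|_\F=C\|\mathcal D\|\Phi/u .
\]
For the remaining terms we use $\Phi=\frac12\Tr(GQG^*Q)-\frac12\Re\Tr(GQGQ)$. By \eqref{eq:ST} they equal
\[
\Ga\avg{P_1GQG^*}\avg{P_2GQG^*}-\Ga\Re\big(\avg{P_1GQG}\avg{P_2GQG}\big)+O\Big(\frac\Phi{\Ga u^2}\Big).
\]
The numbers $\avg{P_aGQG^*}$ are real, and their sum is $\avg{Q\Im G}/u$. So their product is at most $\avg{Q\Im G}^2/(4u^2)$. By Lemma~\ref{lem:gll} and $\avg{Q\Im R}=0$, we have $\avg{Q\Im G}\preceq\Ga^{-c}+u$. Next, $\avg{P_aGQG}=\partial_{\xi_a}\avg{QG_\tau(\bxi)}$, so Lemma~\ref{lem:gll} and Cauchy's formula give
\begin{equation}\label{eq:cauchy}
u\avg{P_aGQG}\preceq\Ga^{-c}+u .
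\end{equation}
The moments of $\Phi\lesssim\|G\|_\F^2$ are polynomially bounded. Hence, for every fixed $\eps>0$,
\[
\frac{\dd}{\dd\tau}\E\Phi\leq\frac{C\Ga^{\eps-c}}u\E\Phi+C\Ga^{1+\eps}\frac{(\Ga^{-c}+u)^2}{u^2}.
\]
At $\tau=0$ we have $\Phi\lesssim\Ga$. By Gr\"onwall's inequality, at $\tau=1$,
\[
v^4\E\|\sG Q\sG\|_\F^2=v^2\E\Phi\lesssim\Ga^\eps\big(v\Ga^{1-2c}+v^2\Ga\big)\lesssim\Ga^{\eps-c}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:que}
Let $w,\tilde w$ lie in a fixed compact subset of $\C\setminus\R$, and let $Q$ be real symmetric with $\|Q\|\leq1$. Then $s(w)\preceq1$, and the following two quantities are negligible:
\begin{equation}\label{eq:que}
\avg{QG(w)}-\avg{Q\Re R}-\avg{Q\Im R}s(w),\qquad\Ga^{-2}\|G(w)JG(\tilde w)\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gll} at $\tau=1$ gives $s(2\ii\Ga^{\eps_0})\preceq1$ for every $\eps_0>0$. By \eqref{eq:harnack}, $s(w)\preceq1$. Write $G=G(w)$ and $\tilde G=G(\tilde w)$. The Ward identity gives $\|G\|\lesssim\Ga$, $\|G\|_\F\preceq\Ga$ and $\|\sG\|_\F^2\preceq\Ga/v$.

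Suppose first that $\avg{Q\Im R}=0$ and $\|Q\|\lesssim1$. With $b=w/(2\Ga)-\ii v=O(v)$ we have
\[
G=\sG+b\sG^2+b^2\sG G\sG .
\]
By Lemma~\ref{lem:gll} and \eqref{eq:cauchy}, $\avg{Q\sG}-\avg{Q\Re R}$ and $b\avg{Q\sG^2}$ are $\preceq\Ga^{-c}$. The third term contributes at most $Cv^2\Ga^{-1}\|\sG Q\sG\|_\F\|G\|_\F$, which is negligible by Lemma~\ref{lem:two}. For general $Q$, apply this to $Q-\bar qI$ with $\bar q=\avg{Q\Im R}/\avg{\Im R}$. The first claim follows, since $\avg G=2s+r_1+r_2$ and $\avg R=r_1+r_2+2\ii+O(\Ga^{-c})$.

For $Q=J$ we have $\bar q=O(\Ga^{-c})$ by \eqref{eq:flat}. Also $v^2\|\sG^2\|_\F\preceq(\Ga v)^{1/2}=\Ga^{c/2}$. So Lemma~\ref{lem:two} shows that $v^2\|\sG J\sG\|_\F$ is negligible. Finally, $GJ\tilde G=(1+bG)\,\sG J\sG\,(1+\tilde b\tilde G)$, and therefore
\[
\|GJ\tilde G\|_1\lesssim\|\sG\|_\F^2+(v+v^2\Ga)\big(\|G\|_\F+\|\tilde G\|_\F\big)\|\sG J\sG\|_\F .
\]
Since $\|\sG\|_\F^2\preceq\Ga^{2-c}$ and $v\Ga\geq1$, the second claim follows.
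\end{proof}

\subsection{The loop equations}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
(i) Let $G_\bw=(H-\Ga^{-1}[\bw])^{-1}$, $G=G(w_1+w_2)$ and $b=(w_1-w_2)/(2\Ga)$. Then $G_\bw-G=b(1+bG_\bw J)GJG$ and $\|G_\bw\|\lesssim\Ga$. So $\Ga^{-1}\|G_\bw-G\|_1$ is negligible by Lemma~\ref{lem:que}, and (i) follows from \eqref{eq:que}.

(ii) Let $B=\Im R=(D_0^2+1)^{-1}$ and $\kappa=\avg{B^2}$. Then $BD_0=\Re R$ and $(\Re R)^2=B-B^2$. By \eqref{eq:flat} and Cauchy's estimate, $\avg B=2+O(\Ga^{-c})$ and $\avg{R^2}=O(\Ga^{-c})$. Since $\Re\avg{R^2}=\avg B-2\kappa$, we get $\kappa=1+O(\Ga^{-c})$.

Write $G=G(w)$, $G_j=G(w_j)$, $F=\prod_js(w_j)$ and $F_j=\prod_{i\neq j}s(w_i)$. Multiplying $(H-w/(2\Ga))G=I$ by $B$ gives
\[
\avg B=\avg{(\Re R)G}+\avg{B[\check\br]G}+\avg{B\cX G}-\frac w{2\Ga}\avg{BG}.
\]
We multiply by $F$ and integrate by parts in the term containing $\cX$. We use \eqref{eq:ST}, the identity $\partial_{kl}s(w_j)=-\Ga^{-1}(G_j^2)_{kl}$, and $\sum_{k,l}(G_j^2)_{kl}V^{kl}=\cT[G_j^2]$. The result is
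\begin{multline}\label{eq:sd}
\E\Big[\Big(\avg B-\avg{(\Re R)G}+\big\langle B(\cS[G]-[\check\br])G\big\rangle+\frac{\avg{B\cT[G]G}}\Ga+\frac w{2\Ga}\avg{BG}\Big)F\Big]\\
+\sum_j\E\Big[\frac{\avg{B\cT[G_j^2]G}}{\Ga^2}F_j\Big]=0 .
\end{multline}
We evaluate each term by Lemma~\ref{lem:que}. Below, $\approx$ means equality up to a negligible error, and $s=s(w)$. With $\kappa_1=\avg{B\Re R}=O(1)$,
\[
\avg B-\avg{(\Re R)G}\approx\kappa-\kappa_1s,\qquad\avg{BG}\approx\kappa_1+\kappa s,\qquad\avg{P_aG}-r_a\approx s .
\]
Applying the lemma to the symmetric part of $BP_a$ shows that $\avg{BP_aG}\preceq1$. Hence $\avg{B(\cS[G]-[\check\br])G}\approx s(\kappa_1+\kappa s)$, and the first three terms in \eqref{eq:sd} add up to $\kappa(1+s^2)$. The term $\frac w{2\Ga}\avg{BG}$ is negligible.

In the two terms with $\cT$, recall that $\cT[G]=\frac12(G-JGJ)$. The parts containing $J$ are bounded by $\Ga^{-2}\|GJG\|_1$ and $\Ga^{-3}\|G_j\|\|G_jJG\|_1$, so they are negligible. The other parts are
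\[
\frac{\avg{BG^2}}{2\Ga}=\partial_w\avg{BG}\approx\kappa s',\qquad
\frac{\avg{BG_j^2G}}{2\Ga^2}=2\partial_{w_j}\frac{\avg{BG}-\avg{BG_j}}{w-w_j}\approx2\kappa\,\partial_{w_j}\frac{s(w)-s(w_j)}{w-w_j}.
\]
Here the error in \eqref{eq:que} is holomorphic in $w$, so its derivatives and divided differences are negligible by Cauchy's formula. Since $F,F_j\preceq1$, equation \eqref{eq:sd} becomes $\kappa\,\mathfrak L(s)=o(1)$.

The moments are bounded as in \cite{BMP}. For $k\geq2$ take $F=s(w)^{k-2}s(\bar w)^k$. The derivatives and divided differences in \eqref{eq:loop} are $O(|s(w)|)$, by \eqref{eq:harnack} and Cauchy's formula. Hence $\E|s(w)|^{2k}\lesssim1+\E|s(w)|^{2k-1}$, and so $\E|s(w)|^{2k}\lesssim1$.
\end{proof}

\section{Gaussian divisible model and bulk universality}\label{sec:univ}

In this section $z$ is a regular bulk point, and we may assume $\delta<1/2$. Until the last step we assume $\Sg>0$, and we use $D$, $\cX$, $R_\circ$ and $\br$ from Section~\ref{sec:det}. Fix a deterministic real symmetric matrix $Q_0=P_2Q_0P_2$ with $0\leq Q_0\leq I$. The letter $Q$ stands for any of $P_1$, $P_2$ and $Q_0$. Define
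\[
h_Q(\bw):=\avg{Q(D+\cX-\Ga^{-1}[\bw])^{-1}}-\avg{Q\Re R_\circ}.
\]
It suffices to prove Theorem~\ref{thm:main} along a further subsequence of any given subsequence. So we may assume that $q_Q:=\lim\avg{Q\Im R_\circ}$ exists. By \eqref{eq:base}, $q_{P_1}=q_{P_2}=1$.

\subsection{The Gaussian divisible model}
Let $t=\Ga^{-1+\delta/20}$. Take independent standard Gaussians $x^{\rm G}_{kl}$ and independent Bernoulli variables $b_{kl}$ of mean $(1-t)^3$, all independent of $X$. Put
\[
x'_{kl}:=(1-t)^{-3/2}b_{kl}x_{kl},\qquad\tilde x_{kl}:=\sqrt{1-t}\,x'_{kl}+\sqrt t\,x^{\rm G}_{kl}.
\]
Both families are centered, with variance one and bounded moments. Also $\E\tilde x_{kl}^3=\E x_{kl}^3$ and $\E\tilde x_{kl}^4=\E x_{kl}^4+O(t)$. Let $\cX'$, $\cX^{\rm G}$ and $\tilde\cX$ be the corresponding matrices \eqref{eq:noise}, and define $\tilde h_Q$ as $h_Q$ with $\tilde\cX$ in place of $\cX$.

\begin{proposition}\label{prop:div}
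Along a subsequence, the family $(\tilde h_Q(\bw))$, indexed by $Q$ and $\bw\in(\C^+)^2$, converges to $(q_Q\,s_\infty(w_1+w_2))$ in finite-dimensional distributions. Here $s_\infty$ is a random Nevanlinna function whose representing measure has the law of $\Sine$.
\end{proposition}

\begin{proof}
Let $\Ga_0=t\Ga=\Ga^{\delta/20}$ and $D_0=t^{-1}(D+\sqrt{1-t}\,\cX')-[\check\br]$. Then
\[
t^{-1}(D+\tilde\cX)=D_0+[\check\br]+t^{-1/2}\cX^{\rm G},
\]
and the last matrix has entries of variance $\Ga_0^{-1}$. Conditionally on $\cX'$, this is the model of Section~\ref{sec:gauss} with $\Ga_0$ in place of $\Ga$. To verify \eqref{eq:flat}, set
\[
\varphi_Q(\bxi):=\Ga_0^{-1}\Tr QR_{D_0}(\bxi)-\avg{QR_\circ},\qquad\Delta_\varrho:=\{\bxi:\max_a|\xi_a-3\ii|\leq\varrho\}.
\]

Let $\bxi\in\Delta_1$. Proposition~\ref{prop:const} applies to $\bze=t(\xi_1-\ii,\xi_2-\ii)$. Together with \eqref{eq:base}, it shows that $\bom=\bom(\bze)$ satisfies \eqref{eq:norm} and
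\[
\bom-(1-t)\check\bfm=\bze+t\check\bfm=t(\check\br+\hat\bxi),\qquad\hat\bxi=\bxi+O(\Ga^{-\delta/2}).
\]
Theorem~\ref{thm:ll}, with $\tau=1-t$ and noise $\cX'$, now gives $\varphi_Q(\hat\bxi)\prec\Ga_0^{-1}$. Let $\mathcal G$ be the event that $|\varphi_Q(\hat\bxi)|\leq\Ga_0^{-1/2}$ for all three matrices $Q$ and all $\bxi$ in a $\Ga_0^{-1}$-net of $\Delta_1$. It depends only on $\cX'$, and $\PP(\mathcal G)\to1$.

On $\mathcal G$ we have $\|R_{D_0}\|_\F^2\lesssim\Ga_0$ at one point, by \eqref{eq:ward}. By the resolvent identity this bound extends to any fixed compact subset of $(\C^+)^2$, and there $\varphi_Q$ has Lipschitz constant $O(1)$. Hence $\varphi_Q=O(\Ga_0^{-1/2})$ on $\Delta_1$ and $\varphi_Q=O(1)$ on $\Delta_{2.9}$. Apply Hadamard's three circles theorem on complex lines through $(3\ii,3\ii)$. It gives $|\varphi_Q|\leq\frac12\Ga_0^{-c}$ on $\Delta_{2.75}$, for an absolute constant $c\in(0,\frac13]$. This polydisc contains the one in \eqref{eq:flat}. So \eqref{eq:flat} holds on $\mathcal G$, and $\varphi_Q(\ii,\ii)\to0$.

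We apply Proposition~\ref{prop:gauss} conditionally on $\cX'$ and average over $\mathcal G$. Under $\PP(\,\cdot\mid\mathcal G)$ we obtain Nevanlinna functions $s$ with bounded moments such that $\mathfrak L(s)\to0$ and $\tilde h_Q(\bw)-q_Qs(w_1+w_2)\to0$ in probability. By \eqref{eq:harnack} and Montel's theorem, these functions are tight for locally uniform convergence. Let $s_\infty$ be a limit in law. By uniform integrability it has all moments and $\mathfrak L(s_\infty)=0$. Locally uniform convergence of Nevanlinna functions implies vague convergence of their representing measures. So the measure of $s_\infty$ is a locally finite sum of unit masses, and Theorem~\ref{thm:BH} applies.
\end{proof}

\subsection{Removal of the Gaussian component}

\begin{proposition}\label{prop:comp}
Proposition~\ref{prop:div} holds with $h_Q$ in place of $\tilde h_Q$.
\end{proposition}

\begin{proof}
Let $\eps=\delta/40$ and $\bze=\ii\Ga^{-1+4\eps}(1,1)$. By Proposition~\ref{prop:const}, $\bom(\bze)$ satisfies \eqref{eq:norm}. Let $G$ and $\La$ be the corresponding functions of $\mathcal Y$ from Section~\ref{sec:ll}, at $\tau=1$ and with $f_0=0$. Then $u\sim\Ga^{-1+4\eps}$.

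For fixed $\bw\in(\C^+)^2$ let $G_\bw=(D+\mathcal Y-\Ga^{-1}[\bw])^{-1}$. We have $G_\bw=G+G_\bw[\Ga^{-1}\bw-\bze]G$, with $\|G_\bw\|\lesssim\Ga$ and $|\Ga^{-1}\bw-\bze|\lesssim u$. If $\La\leq1$, then \eqref{eq:der1} gives $\|G_\bw\mathbf e_i\|\lesssim\Ga u^{1/2}d_i^{1/4}$. Consequently,
\[
|(G_\bw)_{ij}|+\Ga^{-1}|(G_\bw QG_\bw)_{ij}|\lesssim\Ga u\,\theta_{ij},\qquad\text{and so}\qquad|\partial_{kl}^n\avg{QG_\bw}|\lesssim(\Ga^{4\eps}\theta_{kl})^n .
\]

Let $\phi$ be a smooth function, bounded together with its derivatives, of finitely many of the variables $\avg{QG_\bw}-\avg{Q\Re R_\circ}$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. By the last display and \eqref{eq:der1}, the function $F=\phi\,\chi(\La)$ satisfies
\[
|\partial^n_{kl}F|\lesssim(\Ga^{4\eps}\theta_{kl})^n\qquad\text{for every }\mathcal Y .
\]
We replace the variables $x_{kl}$ by $\tilde x_{kl}$ one at a time, as in \cite{TV}, and use Taylor's formula with a fifth order remainder. The first three moments agree, so
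\[
|\E F(\cX)-\E F(\tilde\cX)|\lesssim\sum_{k,l}\big(t\,\Ga^{-2+16\eps}\theta_{kl}^4+\Ga^{-5/2+20\eps}\theta_{kl}^5\big)\lesssim t\,\Ga^{16\eps}+\Ga^{20\eps-1/2}\longrightarrow0 .
\]
By Proposition~\ref{prop:lyap}, $\chi(\La)=1$ with probability tending to one, both for $\cX$ and for $\tilde\cX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:schur}, we must pass to $w_1=0$. Fix $w\in\C^+$ and $\alpha>0$, and let $G=(D+\cX-\Ga^{-1}[(\ii\alpha,w)])^{-1}$, with blocks $G_{ab}$. Put $y=\Im h_{P_1}(\ii\alpha,w)$. The Ward identity reads
\[
\alpha\|G_{11}\|_\F^2+\Im w\,\|G_{12}\|_\F^2=\Ga^2y .
\]
If $\alpha y\leq\frac14$, then $\|\Ga^{-1}\alpha G_{11}\|\leq\frac12$. Replacing $\alpha$ by $0$ changes $G_{22}$ by
\[
-\ii\Ga^{-1}\alpha\,G_{21}\big(1+\ii\Ga^{-1}\alpha G_{11}\big)^{-1}G_{12}.
\]
Hence, for $Q\in\{P_2,Q_0\}$ and $\alpha y\leq\frac14$,
\[
|h_Q(0,w)-h_Q(\ii\alpha,w)|\leq2\alpha y/\Im w .
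\]
By Proposition~\ref{prop:comp}, $y$ converges in law to $\Im s_\infty(w+\ii\alpha)$, which is tight as $\alpha\to0$. Taking the limit along the sequence and then $\alpha\to0$, we find that $(h_{P_2}(0,\cdot),h_{Q_0}(0,\cdot))$ converges to $(s_\infty,q_{Q_0}s_\infty)$ in finite-dimensional distributions. These are Nevanlinna functions, so the convergence in law is locally uniform by \eqref{eq:harnack}. By \eqref{eq:schur},
\begin{equation}\label{eq:joint}
\Big(\sum_j\delta_{x_j},\ \sum_j\mathbf v_j^\top Q_0\mathbf v_j\,\delta_{x_j}\Big)\Rightarrow(\mu,\ q_{Q_0}\mu),\qquad q_{Q_0}=\lim\frac{\Tr Q_0\Im\Pi_{22}(z)}{\Tr\Im\Pi_{22}(z)},
\end{equation}
where $\mu$ has the law of $\Sine$.

If $\Sg$ is singular, replace it by $\Sg+\sigma I_M$. For each member of the sequence, $W$ and $\Pi$ are continuous in $\sigma$. We choose $\sigma>0$ so small that \eqref{eq:hyp} persists with $\delta/2$ and that the limits in \eqref{eq:joint} are unaffected. Thus \eqref{eq:joint} holds in general, which proves (i). Since $\mu$ is a simple point process, each of its atoms is approximated by exactly one point $x_j$. By \eqref{eq:joint}, the weight of this point tends to $q_{Q_0}$. This proves (ii) for $0\leq Q\leq I$, and the general case follows by linearity.
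\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H os and T.~Kr\"uger. Stability of the matrix Dyson equation and random matrices with correlations. \emph{Probab. Theory Related Fields} 173 (2019).

\bibitem{BS} Z.~Bai and J.~W.~Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Second edition, Springer, 2010.

\bibitem{BP} G.~Ben Arous and S.~P\'ech\'e. Universality of local eigenvalue statistics for some sample covariance matrices. \emph{Comm. Pure Appl. Math.} 58 (2005).

\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022).

\bibitem{CL} Z.~Che and B.~Landon. Local spectral statistics of the addition of random matrices. \emph{Probab. Theory Related Fields} 175 (2019).

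\bibitem{CEH} G.~Cipolloni, L.~Erd\H os and J.~Henheik. Eigenstate thermalisation at the edge for Wigner matrices. arXiv:2309.05488.

\bibitem{CES} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388 (2021).

\bibitem{CNV} T.~Claeys, T.~Neuschel and M.~Venker. Boundaries of sine kernel universality for Gaussian perturbations of Hermitian matrices. arXiv:1712.08432.

\bibitem{ET} J.~T.~Edwards and D.~J.~Thouless. Numerical studies of localization in disordered systems. \emph{J. Phys. C} 5 (1972).

\bibitem{ESYY} L.~Erd\H os, B.~Schlein, H.-T.~Yau and J.~Yin. The local relaxation flow approach to universality of the local statistics for random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).

\bibitem{Gar} J.~B.~Garnett. \emph{Bounded Analytic Functions}. Revised first edition, Springer, 2007.

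\bibitem{GHW} A.~Guionnet, J.~Huang and X.~Wang. Bulk universality for polynomials of Wigner matrices. arXiv:2612.10014.

\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far and R.~Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.} (2007).

\bibitem{HHB} C.~Hu, J.~Hu and Z.~Bai. Local laws and edge universality for noncentral sample covariance matrices. arXiv:2608.27307.

\bibitem{HL} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175 (2019).

\bibitem{KY} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{LSY} B.~Landon, P.~Sosoe and H.-T.~Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} 346 (2019).

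\bibitem{LP} A.~Lytova and L.~Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37 (2009).

\bibitem{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem{Meh} M.~L.~Mehta. \emph{Random Matrices}. Third edition, Elsevier, 2004.

\bibitem{PY} N.~S.~Pillai and J.~Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24 (2014).

\bibitem{SW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{TV} T.~Tao and V.~Vu. Random covariance matrices: universality of local statistics of eigenvalues. \emph{Ann. Probab.} 40 (2012).

\end{thebibliography}

\appendix

\section{Derivative estimates for the Lyapunov function}\label{app}

We prove Lemma~\ref{lem:der}. All estimates are deterministic, and we assume $u\geq\Ga^{-1+3\eps}$ and $\La\leq1$ throughout. The sum \eqref{eq:Lambda} consists of three families: the \emph{traces} $f_0,f_1,f_2$, the \emph{diagonal entries} $f_{ii}$, and the \emph{entries} $f_{ij}$. We write $q\in\{p,2p\}$ for the exponent of a family, and $\|\cdot\|_{(q)}$ for the $\ell^q$ norm over that family.

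\subsection{Resolvent bounds}
By \eqref{eq:ward} and \eqref{eq:norm}, $\|R\mathbf e_i\|^2\leq4d_i$. Hence $|R_{ij}|\leq2\min(d_i,d_j)^{1/2}\leq2\theta_{ij}$, and $|G_{ij}|\leq3\theta_{ij}$. The definition of $u$ gives
\begin{equation}\label{eq:wardG}
\Im G\geq u\,G(\rho_2P_1+\rho_1P_2)G^* .
\end{equation}
Since $|f_1|,|f_2|\leq1$,
\begin{equation}\label{eq:y}
|\avg{P_a(G-R)}|\leq\rho_a\frac{\Ga^\eps}{\Ga u}\leq\rho_a\Ga^{-2\eps}.
\end{equation}
It follows that
\begin{equation}\label{eq:Gb}
\|G\|\lesssim\frac1u,\qquad\|G\mathbf e_i\|^2\lesssim\frac{\Im G_{ii}}u\lesssim\frac{d_i^{1/2}}u,\qquad\|G\|_\F^2\lesssim\frac\Ga u .
\end{equation}
For every index $x$ we also have
\begin{equation}\label{eq:col}
\sum_i\frac{|G_{ix}|^{2p}}{d_i^{p/2}}\lesssim\sum_i|R_{ix}|^p+d_x^{p/2}\sum_i|f_{ix}|^{2p}\lesssim d_x^{p/2}.
\end{equation}

Each $f$ has the form $\Tr B(G-R)$, with $B$ independent of $\mathcal Y$. Put $\hat B=GBG$ and
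\[
\alpha_f:=(u/\Ga)^{1/2}\|\hat B\|_\F,\qquad\beta_f:=\Ga^{-1/2}\max_{x,y}|\hat B_{xy}| .
\]
We claim that for each family and all indices $x,y$,
\begin{equation}\label{eq:ab}
\|\hat B_{xy}\|_{(q)}\lesssim\theta_{xy},\qquad\|\alpha\|_{(q)}+\|\beta\|_{(q)}\lesssim\Ga^{-\eps}.
\end{equation}
For traces, $\|B\|\lesssim\Ga^{-\eps}u$. So the bounds on $\hat B_{xy}$ and on $\alpha$ follow from \eqref{eq:Gb}. For entries and diagonal entries, $\hat B_{xy}=G_{xj}G_{iy}/\theta_{ij}$. The first bound then follows from \eqref{eq:col}, with the Cauchy--Schwarz inequality in the diagonal case. Next let $a_i=\Im G_{ii}/d_i^{1/2}\leq d_i^{1/2}+|f_{ii}|$, so that $\sum_ia_i^p\lesssim\Ga$. By \eqref{eq:Gb}, the entry $f_{ij}$ has $\alpha\lesssim(a_ia_j)^{1/2}(\Ga u)^{-1/2}$. In both families this gives
\[
\|\alpha\|_{(q)}\lesssim\Ga^{1/p}(\Ga u)^{-1/2}\leq\Ga^{-\eps}.
\]
Finally, for all three families, $\|\beta\|_{(q)}\lesssim\Ga^{-1/2}(\sum_{x,y}\theta_{xy}^q)^{1/q}\lesssim\Ga^{-1/2+2/p}\leq\Ga^{-\eps}$.

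\subsection{Derivatives of a single observable}
Write $V=V^{kl}$ and $\theta=\theta_{kl}$. Then
\[
\partial_{kl}^nf=(-1)^nn!\,\Tr\hat BV(GV)^{n-1}.
\]
This is a sum of monomials with one entry of $\hat B$ and $n-1$ entries of $G$, in which each of $k$ and $l$ occurs exactly $n$ times. By \eqref{eq:ab} and $|G_{ij}|\lesssim\theta_{ij}$,
\begin{equation}\label{eq:thn}
\|\partial_{kl}^nf\|_{(q)}\lesssim\theta^n .
\end{equation}
Put $b_{kl}=|\hat B_{kl}|+|\hat B_{lk}|$ and $c_{kl}=|\hat B_{kk}|d_l^{1/2}+|\hat B_{ll}|d_k^{1/2}$. Counting indices, we get
\[
|\partial_{kl}f|\leq b_{kl},\qquad|\partial_{kl}^nf|\lesssim b_{kl}\theta^{n-1}+c_{kl}\theta^{n-2}\quad(n\geq2),\qquad|\partial_{kl}^3f|\lesssim b_{kl}\theta^2+c_{kl}|G_{kl}| .
\]
The last bound holds because, for $n=3$, the entry $\hat B_{kk}$ can only be multiplied by $G_{kl}G_{ll}$, and similarly for $\hat B_{ll}$. The $\ell^2$ norms in $(k,l)$ satisfy
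\[
\|b\|_{\ell^2}\lesssim\|\hat B\|_\F,\qquad\|c\|_{\ell^2}\lesssim\Ga^{1/2}\|\hat B\|_\F,\qquad\|\theta^2\|_{\ell^2}\lesssim\Ga,\qquad\|G\|_\F\lesssim(\Ga/u)^{1/2}.
\]
Since $\theta\lesssim1$ and $u\lesssim1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:single}
\max_{k,l}|\nabla_{kl}^nf|\lesssim\beta_f,\qquad\sum_{k,l}|\nabla_{kl}^nf|^2\lesssim\frac{\alpha_f^2}u\quad(n\geq1),\qquad\sum_{k,l}|\nabla_{kl}^nf|\lesssim\frac{\alpha_f}u\quad(n\geq3).
\end{equation}
Indeed, the last sum is $O(\Ga^{-1/2}u^{-1/2}\|\hat B\|_\F)$ for $n=3$, and $O(\Ga^{-1/2}\|\hat B\|_\F)$ for $n\geq4$.

\subsection{Proof of Lemma~\ref{lem:der}}
Since $q$ is even, $\partial_{kl}^n|f|^q$ is bounded by a sum of terms $C|f|^{q-j}\prod_{r=1}^j|\partial_{kl}^{n_r}f|$, where $1\leq j\leq q$, $n_r\geq1$ and $\sum_rn_r=n$. H\"older's inequality and \eqref{eq:thn} give $|\partial^n_{kl}\La|\lesssim\theta_{kl}^n$. This completes the proof of \eqref{eq:der1}.

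By \eqref{eq:ab} and the inequalities of H\"older and Young, for each family and $1\leq j\leq q$,
\begin{equation}\label{eq:young}
\sum_f|f|^{q-j}(\alpha_f+\beta_f)^j\lesssim\|f\|_{(q)}^{q-j}\Ga^{-\eps j}\leq\Ga^{-\eps/2}\big(\|f\|_{(q)}^q+\Ga^{-\eps q/2}\big)\leq\cE .
\end{equation}
We now apply \eqref{eq:single} to the factors $\nabla_{kl}^{n_r}f$ and sum over $f$ by \eqref{eq:young}. For the first bound in \eqref{eq:der2} we take the maximum of every factor. For the second we use Minkowski's inequality, with the $\ell^2$ bound for one factor and the maximum for the others. For the first bound in \eqref{eq:der3} we use the $\ell^1$ bound if $j=1$, and the $\ell^2$ bound for two factors if $j\geq2$.

It remains to estimate $\cL\La$. We have
\[
\cL|f|^q\leq q|f|^{q-2}\Re(\bar f\cL f)+C|f|^{q-2}\sum_{k,l}|\nabla_{kl}f|^2 .
\]
The second term sums to $O(\cE/u)$, by \eqref{eq:single} and \eqref{eq:young}. Since $\partial_\tau G=-G\cS[R]G$, the identity \eqref{eq:ST} gives
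\[
\cL f=\Tr\hat B\,\cS[G-R]+\Ga^{-1}\Tr\hat B\,\cT[G]-\frac fu\,\mathbf 1(f\text{ is a trace}).
\]
The middle term is at most $\Ga^{-1}\|\hat B\|_\F\|G\|_\F\lesssim\alpha_f/u$. By \eqref{eq:y}, the first term is at most $C\|\hat B\|_1\Ga^\eps/(\Ga u)$. For entries and diagonal entries $\hat B$ has rank one, so this is $O(\Ga^\eps(\Ga u)^{-1/2}\alpha_f/u)=O(\alpha_f/u)$. For $f_0$ we have $\|\hat B\|_1\leq\Ga^{-2\eps}u\|G\|_\F^2\lesssim\Ga^{1-2\eps}$. So the first term is $O(\Ga^{-\eps}/u)$, while the last term has a favorable sign. As in \eqref{eq:young}, all of these terms contribute at most $C\cE/u$ to $\cL\La$.

For $f_1$ and $f_2$ the first term is not small, and it has to be compensated by $-f/u$. It equals
\[
\sum_b\frac{\rho_{b'}}{\rho_a}\avg{P_aGP_bG}\,f_{b'},\qquad\text{where}\qquad|\avg{P_aGP_bG}|\leq k_{ab}:=\Ga^{-1}\|P_aGP_b\|_\F^2=k_{ba}.
\]
By \eqref{eq:wardG} and \eqref{eq:y}, $u\sum_bk_{ab}\rho_{b'}\leq\rho_a(1+\Ga^{-2\eps})$. So the matrix $(k_{ab}\rho_{b'}/\rho_a)$ has row sums at most $(1+\Ga^{-2\eps})/u$. Its column sums obey the same bound, because $k$ is symmetric and $1/\rho_a=\rho_{a'}/(\rho_1\rho_2)$. Its norm on $\ell^p$ is therefore at most $(1+\Ga^{-2\eps})/u$. Together with $-f/u$, the first term thus contributes at most
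\[
\frac{p\,\Ga^{-2\eps}}u\big(|f_1|^p+|f_2|^p\big)\lesssim\frac\cE u
\]
to $\cL\La$. This proves \eqref{eq:der3} and completes the proof. \qed

\end{document}
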